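\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{remark}{Remark}
\begin{document}
\title{An exact Brody criterion for orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We characterize the hyperbolicity of compact orbifolds by entire curves.
One criterion holds for arbitrary orbifold divisors on manifolds and on
projective klt varieties, a second one for all orbifolds of dimension at
most three. The first fails for log canonical singularities, the second
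in dimension four.
\end{abstract}
\maketitle

\section{Introduction}

By the orbifold Brody theorem of Campana and Winkelmann (\cite{CW}), a
compact orbifold $(X/\Delta)$ which is not hyperbolic receives a
non-constant entire curve that is an orbifold morphism or else lies in
$|\Delta|$. We study which curves in $|\Delta|$ really obstruct
hyperbolicity, in order to turn this theorem into an equivalence.

Call a curve ``stratified'' if it satisfies the orbifold condition along
each component of $\Delta$ which does not contain it. The absence of
non-constant stratified entire curves is sufficient for hyperbolicity
(see \cite{R} and \cite{DR}, Thm.~5.5). To our knowledge this is the
strongest criterion in the literature. Its necessity is not formal,
because the pseudodistance is defined by discs which are \emph{not}
contained in $|\Delta|$. (For the logarithmic analogue see \cite{G}, and
\cite{Z} for its converse in the normal crossing case.)

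We prove that this condition is also necessary, however singular $\Delta$
is, if $X$ is smooth, or a surface, or projective with klt singularities
(thm.~\ref{main}). For ``classical'' hyperbolicity the same holds if the
pair $(X,\Delta)$ is projective and klt, and in some further cases.

Beyond these hypotheses the condition is no longer necessary. In dimension
at most three there is still an exact criterion, with no restriction on
the singularities: among the stratified curves in $|\Delta|$ one keeps
only those which lift to a desingularization (thm.~\ref{three}). We show
that this second criterion is false in dimension four.

\section{Orbifolds}

We follow \cite{C} and \cite{CW}. The space $X$ is irreducible and normal.
We write $D_r=\{|z|<r\}$, $D=D_1$ and $D_\infty=\C$. An orbifold
$(X/\Delta)$ is given by
\[
\Delta=\sum_{i=1}^k\Bigl(1-\frac1{m_i}\Bigr)Z_i
\]
with distinct prime divisors $Z_i$ and integers $m_i\ge2$. As in the Brody
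theorem of \cite{CW}, infinite multiplicities are excluded. We take the
$Z_i$ to be Cartier, so that they can be pulled back. In the non-classical
statements $\Q$-Cartier is enough: multiply $Z_i$ and $m_i$ by the Cartier
index.

Let $\Sigma$ be the set where $X$ is singular or $\Delta$ is not s.n.c.
It is analytic of codimension at least two. A \emph{desingularization} is
a proper modification $Y\to X$ with $Y$ smooth which is an isomorphism
outside $\Sing X$.

\section{Stratified morphisms}

\begin{definition}
A holomorphic map $f:D_R\to X$ is \emph{stratified} if for each $i$ either
$f(D_R)\subset Z_i$ or $f^*Z_i$ has multiplicity at least $m_i$ at each
point of its support. It is \emph{classically stratified} if for each $i$
either $f(D_R)\subset Z_i$ or $f^*Z_i$ is divisible by $m_i$.
If in addition $f(D_R)\not\subset|\Delta|$, then $f$ is a
\emph{(classical) orbifold morphism}.
\end{definition}

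The pseudodistance $d_{(X/\Delta)}$ (resp.~$d^*_{(X/\Delta)}$) is the
largest one for which all orbifold morphisms (resp.~classical orbifold
morphisms) from $D$ decrease distances. The orbifold is \emph{(classically)
hyperbolic} if it is a distance. A compact orbifold curve is hyperbolic,
in either sense, iff $\deg(K_X+\Delta)>0$ (\cite{CW}).

\begin{lemma}\label{closed}
A locally uniform limit $f$ of (classically) stratified maps $f_n$ is
(classically) stratified.
\end{lemma}

\begin{proof}
Suppose that $Z_i$ does not contain the image of $f$. By Hurwitz' theorem
$\mult_pf^*Z_i$ is, for large $n$, the sum of the multiplicities of
$f_n^*Z_i$ in a small disc around $p$.
\end{proof}

The next statement is the known half of the criterion
(\cite{CW}, \cite{R}, \cite{DR}). We fix a hermitian metric on $X$.

\begin{proposition}\label{brody}
Let $(X/\Delta)$ be compact. If $\|h'(0)\|$ is bounded on the set of
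(classical) orbifold morphisms $h:D\to(X/\Delta)$, then $(X/\Delta)$ is
(classically) hyperbolic.

Otherwise there are (classical) orbifold morphisms
$f_n:D_{r_n}\to(X/\Delta)$ with $r_n\to\infty$ which converge to a
(classically) stratified map $f:\C\to X$ with $\sup\|f'\|=\|f'(0)\|=1$.
\end{proposition}

\begin{proof}
In the first case all these $h$ decrease a fixed multiple of the hermitian
distance, because $D$ is homogeneous. In the second case apply Brody's
reparametrization lemma (\cite{B}; \cite{Kob}, \S3.6 for complex spaces)
and lemma~\ref{closed}.
\end{proof}

\section{Moving discs}

\subsection{Movable and approximable discs}

\begin{definition}
Let $f:D_R\to X$ be (classically) stratified.

It is \emph{(classically) movable} if for every $r<R$ there is a
holomorphic map $F:D_r\times D\to X$ with $F(t,0)=f(t)$ whose image is not
contained in $|\Delta|$. In the classical case we also require that each
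$F^*Z_i$ be divisible by $m_i$.

It is \emph{(classically) approximable} if for every $r<R$ and every finite
$\Lambda\subset D_r$ the map $f|_{D_r}$ is a uniform limit of (classical)
orbifold morphisms which agree with $f$ on $\Lambda$.
\end{definition}

Orbifold morphisms are movable: take $F(t,s)=f(t)$.

\begin{lemma}\label{decrease}
A (classically) approximable map decreases distances for the (classical)
pseudodistance. In particular, on a (classically) hyperbolic orbifold all
(classically) approximable entire curves are constant.
\end{lemma}

\begin{proof}
Taking $\Lambda=\{a,b\}$ shows that the pseudodistance between $f(a)$ and
$f(b)$ is at most $d_{D_r}(a,b)$. Let $r$ tend to $R$.
\end{proof}

\begin{proposition}\label{subst}
A (classically) movable map is (classically) approximable.
\end{proposition}

\begin{proof}
Fix $r<r'<R$, a finite set $\Lambda\subset D_r$, and $F$ on
$D_{r'}\times D$. Divisors on a bidisc are principal. Hence $F^*Z_i$ is the
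divisor of a function $s^{k_i}u_i(t,s)$ with $u_i(\cdot,0)\not\equiv0$.
Add to $\Lambda$ all zeroes of the $u_i(\cdot,0)$ in $\bar D_r$, and let
$e_{i,p}$ be the order of $u_i(\cdot,0)$ at $p\in\Lambda$. Choose integers
$N_p$ larger than all $m_i$ and all $e_{i,p}$, and put
\[
g(t)=\prod_{p\in\Lambda}(t-p)^{N_p},\qquad f_\eps(t)=F(t,\eps g(t)).
\]
Then $f_\eps\to f$ uniformly on $D_r$, and $f_\eps=f$ on $\Lambda$. With
$u_i(t,s)=u_i(t,0)+sv_i(t,s)$ we have
\[
u_i(t,\eps g(t))=u_i(t,0)
\Bigl(1+\eps\,\frac{g(t)}{u_i(t,0)}\,v_i(t,\eps g(t))\Bigr).
\]
The quotient is holomorphic near $\bar D_r$. For small $\eps\ne0$ the last
factor therefore has no zero there. Thus $f_\eps(D_r)\not\subset|\Delta|$,
and on $D_r$
\begin{equation}\label{order}
f_\eps^*Z_i=\sum_{p\in\Lambda}(k_iN_p+e_{i,p})[p].
\end{equation}
If $k_i=0$, this divisor equals $f^*Z_i$. If $k_i>0$, all its coefficients
exceed $m_i$. So $f_\eps$ is an orbifold morphism. In the classical case
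$m_i$ divides $k_i$ and $u_i$ is an $m_i$-th power. Then \eqref{order} is
divisible by $m_i$.
\end{proof}

\subsection{Lifting to a desingularization}

Part (1) of the next lemma is a form of Royden's extension theorem
(\cite{Roy}).

\begin{lemma}\label{lift}
Let $\pi:Y\to X$ be a desingularization and $f:D_R\to X$ holomorphic.
\begin{enumerate}
\item Suppose that $f$ lifts to $Y$. Let $r<R$ and let $Q\subsetneq X$ be
analytic. Then $f|_{D_r}$ extends to a map $F:D_r\times D\to X$ with image
not in $Q$. If $X$ is smooth, the direction of $\partial F/\partial s$ at
one point $(a,0)$ can be prescribed.
\item If $f$ extends to a map $F:D_R\times D\to X$ with image not in
$\Sing X$, then $f$ lifts to $Y$. In particular this is so if
$f(D_R)\not\subset\Sing X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The graph of the lift $g$ has a Stein neighbourhood in $D_R\times Y$
(\cite{S}). Given $a\in D_r$ and $v\in T_{g(a)}Y$, there is a holomorphic
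vector field on this neighbourhood with value $(0,v)$ at $(a,g(a))$. Apply
its flow for a small complex time $s$ to the graph over $D_r$, project to
$X$, and rescale $s$. If $v$ is outside the tangent cone of $\pi^{-1}(Q)$,
the image is not contained in $Q$.

(2) The main component of the fibre product of $F$ and $\pi$ is a proper
modification of $D_R\times D$, hence an isomorphism outside a discrete
set. The strict transform of $\{s=0\}$ gives the lift.
\end{proof}

For the classical case we use the usual root construction (compare
\cite{Ca}). Let $\sigma_i$ be the canonical section of $L_i=\O(Z_i)$, and
\[
W=\{(x,\ell,w):\ x\in X,\ 0\ne\ell_i\in(L_i)_x,\ w_i\in\C,\
\sigma_i(x)=w_i^{m_i}\ell_i\ \ \forall i\}.
\]
Locally $W$ is the product of a polydisc with the space
$V=\{(x,w):w_i^{m_i}=h_i(x)\}$, where $h_i$ is a local equation of $Z_i$.
Now $V$ is finite and flat over $X$, and smooth over $X\setminus\Sigma$.
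Hence $W$ is normal by Serre's criterion. It is irreducible because its
fibres over $X$ are connected. If $(X,\Delta)$ is a quasi-projective klt
pair, then $W$ is a quasi-projective klt variety (\cite{KM}, Prop.~5.20).

On a disc, line bundles are trivial, and a function whose divisor is
divisible by $m$ has an $m$-th root. So a map $D_R\to X$ is classically
stratified iff it lifts to $W$. Lemma~\ref{lift}(1), applied to $X$
resp.~$W$, now gives:

\begin{proposition}\label{liftmove}
A stratified map which lifts to a desingularization of $X$ is movable.
A map which lifts to a desingularization of $W$ is classically movable.
\end{proposition}

\subsection{Log terminal singularities}

We use two known results.
\begin{itemize}
\item A holomorphic map from $D_R$ to a quasi-projective manifold is, on
each smaller disc, a uniform limit of maps with images in algebraic
curves. These may be chosen with the same jets of a given order at
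finitely many given points (\cite{DLS}, Thm.~1.1).
\item If $(X,\Theta)$ is a quasi-projective klt pair, a projective
desingularization of $X$ has a rational section over every curve in $X$
(\cite{HM}, Cor.~1.10 of the arXiv version).
\end{itemize}
We claim no originality for combining them. As far as we recall,
F.~Bartsch does so in answering a question of \cite{KL} on the Kobayashi
pseudodistance of log terminal varieties.

\begin{proposition}\label{klt}
Let $X$ be quasi-projective. If $(X,\Theta)$ is klt for some effective
$\Theta$, every stratified map is approximable. If $(X,\Delta)$ is klt,
every classically stratified map is classically approximable.
\end{proposition}

\begin{proof}
Fix $r<r'<R$ and $\Lambda\subset D_r$. Let $X_0$ be the Zariski closure of
$f(D_R)$. Then $f$ lifts to a desingularization of $X_0$, and we apply the
first result there. We obtain maps $f_\nu\to f$ from $D_{r'}$ into
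algebraic curves of $X_0$. They agree with $f$ on $\Lambda$, and to high
order at the points of $\bar D_{r'}$ where $f$ meets some
$Z_i\not\supset X_0$. For such $i$ and large $\nu$, Hurwitz' theorem gives
$f_\nu^*Z_i=f^*Z_i$. The other $Z_i$ contain $X_0$. Hence $f_\nu$ is
stratified. By the second result it lifts to a desingularization of $X$.
It is therefore approximable (props.~\ref{liftmove} and~\ref{subst}), and
so is $f$.

This argument only uses that the $Z_i$ are effective Cartier divisors and
that $m_i\ge1$. In the classical case apply it to a lift of $f$ to $W$,
with the divisors $\{w_i=0\}$ and all multiplicities equal to $1$. The
approximating discs project to classical orbifold morphisms.
\end{proof}

\subsection{Coprime multiplicities}

\begin{proposition}\label{coprime}
Let $X$ be smooth. Assume that the $m_i$ are pairwise coprime, and that
$m_i$ is prime to $\mult_xZ_i$ for all $x\in Z_i$. Then every classically
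stratified map is classically approximable.
\end{proposition}

\begin{proof}
Choose $a\in D_r$ generic, so that each function $t\mapsto\mult_{f(t)}Z_i$
attains its minimum at $a$. Take $F$ as in lemma~\ref{lift}(1), with
$\partial F/\partial s(a,0)$ outside the tangent cones of the $Z_i$. In
the proof of prop.~\ref{subst} we then have $k_i=\mult_{f(a)}Z_i$. So $k_i$
is zero or prime to $m_i$. By the Chinese remainder theorem we can choose
$N_p$ such that $m_i$ divides $k_iN_p+e_{i,p}$ whenever $k_i>0$. We
conclude by \eqref{order}.
\end{proof}

\section{An exact Brody theorem}

\begin{theorem}\label{main}
Let $(X/\Delta)$ be a compact orbifold. Assume one of the following:
\begin{itemize}
\item[(a)] $|\Delta|\cap\Sing X$ contains no non-constant entire curve
(e.g.~$X$ is smooth, or $\dim X\le2$);
\item[(b)] $X$ is projective and $(X,\Theta)$ is klt for some effective
$\Theta$.
\end{itemize}
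Then $(X/\Delta)$ is hyperbolic if and only if every stratified map
$\C\to X$ is constant.

Assume instead one of the following:
\begin{itemize}
\item[(a$^*$)] $|\Delta|\cap\Sigma$ contains no non-constant entire curve
(e.g.~the orbifold is smooth, or $\dim X\le2$);
\item[(b$^*$)] $X$ is projective and $(X,\Delta)$ is klt;
\item[(c$^*$)] the hypotheses of prop.~\ref{coprime} hold.
\end{itemize}
Then $(X/\Delta)$ is classically hyperbolic if and only if every
classically stratified map $\C\to X$ is constant.
\end{theorem}

\begin{proof}
The conditions are sufficient by prop.~\ref{brody}. Conversely, let $f$ be
a non-constant (classically) stratified entire curve. By
lemma~\ref{decrease} it is enough to show that $f$ is (classically)
approximable. We may assume $f(\C)\subset|\Delta|$.

Under (a) resp.~(a$^*$), the curve $f$ resp.~its lift to $W$ is not
contained in the singular locus. We apply lemma~\ref{lift}(2) and
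props.~\ref{liftmove} and~\ref{subst}. The other cases are
props.~\ref{klt} and~\ref{coprime}.
\end{proof}

The same propositions, applied to discs, give more.

\begin{corollary}
If $X$ is smooth or satisfies {\rm(b)}, then $d_{(X/\Delta)}$ does not
change when all stratified discs, including those in $|\Delta|$, are
admitted in its definition.
\end{corollary}

Brody's openness theorem extends to arbitrary orbifold divisors.

\begin{corollary}
Let $\mathcal X\to T$ be a proper submersion of complex manifolds with
connected fibres $X_t$. Let $\mathcal Z_i$ be divisors on $\mathcal X$ which
cut out distinct prime divisors $Z_{i,t}$ on each $X_t$. Then the set of
$t$ for which $(X_t/\sum(1-\frac1{m_i})Z_{i,t})$ is hyperbolic is open.
\end{corollary}

\begin{proof}
Suppose that the fibres over $t_n\to t$ are not hyperbolic. Using one metric
on $\mathcal X$, prop.~\ref{brody} gives stratified entire curves in them
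with $\sup\|f_n'\|=\|f_n'(0)\|=1$. A subsequence converges to a non-constant
curve in $X_t$. It is stratified by lemma~\ref{closed}, so
thm.~\ref{main} applies.
\end{proof}

\begin{corollary}
Let $X$ be compact and satisfy {\rm(a)} or {\rm(b)}. For fixed $Z_i$ the
following are equivalent:
\begin{enumerate}
\item $(X/\Delta)$ is hyperbolic for some finite multiplicities $m_i$.
\item $(X/\Delta)$ is hyperbolic whenever all $m_i$ are large enough.
\item For no $I\subset\{1,\dots,k\}$ does
$\bigcap_{i\in I}Z_i\setminus\bigcup_{j\notin I}Z_j$ contain a
non-constant entire curve. (For $I=\emptyset$ this set is
$X\setminus|\Delta|$.)
\end{enumerate}
\end{corollary}

\begin{proof}
A curve as in (3) is stratified for all multiplicities, so (1) implies
(3). If (2) fails, take curves as in prop.~\ref{brody} for a sequence of
multiplicities with $\min m_i\to\infty$. A subsequence has a non-constant
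limit which is stratified for all multiplicities. It lies in or avoids
each $Z_i$, so (3) fails.
\end{proof}

\section{Hyperbolicity in dimension three}

Here the Brody curve may lie in the singular locus. We show that it
nevertheless lifts to a desingularization.

\begin{proposition}\label{limitlifts}
Let $M$ be a compact complex space covered by charts which are products of
a polydisc and a normal threefold. Let $f_n:D_{r_n}\to M$, $r_n\to\infty$,
be holomorphic maps with images not contained in $\Sing M$, converging to
$f:\C\to M$. Assume that in these charts the threefold component of $f$ is
nowhere locally constant. Then $f$ lifts to a desingularization of $M$.
\end{proposition}

\begin{proof}
We may assume $f(\C)\subset\Sing M$. Let $\pi:Y\to M$ be the functorial
desingularization (\cite{Kol}, Thm.~3.45). It is a composition of
blow-ups, $\pi^{-1}(\Sing M)$ is an s.n.c.~divisor, and it commutes with
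smooth morphisms. So over a chart it is the product of the polydisc with
a desingularization $Y_0\to V$ of the threefold. Let $g_n$ be the lift of
$f_n$ to $Y$. We pass to subsequences freely.

\smallskip
\emph{Step 1. The area is small.}
Choose an effective divisor $A=\sum a_jE_j$ with support
$\pi^{-1}(\Sing M)$ such that $-A$ is $\pi$-ample. Let $\xi_j$ be the
canonical section of $\O(E_j)$. There are hermitian metrics on the
$\O(E_j)$, with $\|\xi_j\|\le1$ and curvature forms $\theta_j$, and a
hermitian form $\omega_M$ on $M$, such that
$\omega=\pi^*\omega_M-\sum a_j\theta_j$ is positive. Put
\[
u_{j,n}=-\log\|\xi_j\circ g_n\|^2\ge0,\qquad u_n=\sum_ja_ju_{j,n},
\]
and consider the positive measure $\mu_n=g_n^*\omega+g_n^*A$. By the
Poincar\'e--Lelong formula,
\begin{equation}\label{PL}
dd^cu_n=f_n^*\omega_M-\mu_n,\qquad |dd^cu_{j,n}|\le \mathrm{const}\cdot\mu_n .
\end{equation}
The forms $f_n^*\omega_M$ are locally uniformly bounded. Let $\lambda_n$ be
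the mean of $u_n$ on the unit circle. Then $\lambda_n\to\infty$, since
$f(\C)\subset\Sing M$. As $u_n\ge0$, Jensen's formula gives
\[
2\int_1^R\mu_n(D_t)\,\frac{dt}t\le\lambda_n+O_R(1).
\]
Hence $\limsup\mu_n(D_r)/\lambda_n\le1/(2\log(R/r))$ for all $R>r\ge1$, that
is,
\begin{equation}\label{area}
\mu_n(D_r)=o(\lambda_n)\quad\text{for every }r.
\end{equation}

\smallskip
\emph{Step 2. Good curves.}
On $D_R$, $R>1$, write $u_{j,n}/\lambda_n$ as a logarithmic potential plus a
harmonic function. By \eqref{PL} and \eqref{area}, the potential tends to
zero in $W^{1,1}(D_R)$ and in $L^1$ of the unit circle. So the harmonic
part is bounded at $0$, and its negative part tends to zero in $L^1(D_R)$.
The harmonic parts thus form a normal family. Consequently a subsequence of
$u_{j,n}/\lambda_n$ converges in $W^{1,1}_{loc}(\C)$ to a non-negative
harmonic function on $\C$, i.e.~to a constant $c_j$. We have
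$\sum a_jc_j=1$. Fix $j$ with $c_j>0$ and put $E=E_j$.

We may assume that the errors in $W^{1,1}(D_R)$ are summable for every $R$.
Call a line or a circle \emph{good} if $u_{j,n}/\lambda_n\to c_j$ locally
uniformly on it. By Fubini's theorem almost all horizontal lines, almost
all vertical lines and almost all circles with a given centre are good.

We say that $g_n$ \emph{follows} a closed set $S'\subset U\times Y$ if,
over each compact arc of a good curve in $U$, the graph of $g_n$ eventually
lies in any given neighbourhood of $S'$. We shall use the following twice.
\begin{itemize}
\item[$(*)$] Let $U$ be a domain, and let $S'\to U$ be a fibre bundle whose
fibres are compact manifolds, possibly disconnected. If $g_n$ follows $S'$,
a subsequence follows one connected component of $S'$, and this component
has connected fibres.
\end{itemize}
Indeed, fix $a\in U$ on a good line, and a subsequence for which $g_n(a)$
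tends to one component of the fibre over $a$. Along a path made of good
arcs, $g_n$ then tends to the continuation of this component, by
continuity. Every loop at $a$ is homotopic to a path made of good
horizontal and vertical segments. So the component is invariant under
monodromy. Finally, every good arc meets a good line.

\smallskip
\emph{Step 3. A fibred surface.}
By the choice of $E$, the sequence $g_n$ follows
\[
S=\{(z,y)\in\C\times E:\pi(y)=f(z)\}.
\]
In particular $S\to\C$ is surjective. In a chart, the threefold component
of $f$ is a non-constant map to the curve $\Sing V$. Hence there is a
discrete set $T\subset\C$ outside which $\pi^{-1}(f(z))$ is a curve and
$S\to\C$ is a proper submersion with one-dimensional fibres. By $(*)$, the
sequence $g_n$ follows a component of $S$ over $\C\setminus T$ with
connected fibres. Let $S_1$ be a desingularization of its closure. It is
enough to find a section of $S_1\to\C$.

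If the general fibre is rational, then $S_1$ is a blow-up of a
$\P_1$-bundle over $\C$, and sections exist. Two cases remain.

\smallskip
\emph{Step 4. Fibres of genus one.}
An elliptic fibration without multiple fibres over a non-compact curve has
a section (Kodaira; see \cite{BL}, Lemma~3.8). So we only need a local
section near a given point of $T$, say $z=0$. We work in a chart and
discard the polydisc factor, keeping the notation. Thus $f$ maps a
neighbourhood of $0$ into an irreducible curve $C\subset\Sing V$. Put
$x_0=f(0)$.

Let $E_0\subset Y_0$ be the component of $A$ to which $S_1$ maps, and let
$E_0\xrightarrow{p}C_1\to C$ be its Stein factorization. The surface $S_1$
determines a lift $f_1$ of $f$ to $C_1$, and is bimeromorphic to the
pull-back of $p$ by $f_1$. Let $\zeta$ be a coordinate on $C_1$ centred at
$f_1(0)$, and let $e$ be the order of $\zeta\circ f_1$ at $0$. Let $m$ be the
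gcd of the multiplicities in the fibre $G_1=p^{-1}(f_1(0))$. By Kodaira's
list of singular fibres (\cite{BHPV}, V.7), some component of $G_1$ has
multiplicity exactly $m$. If $m$ divides $e$, a disc transversal to this
component yields a local section. We assume $m\nmid e$ and contradict
\eqref{area}.

The local $m$-th roots of $\zeta\circ p$ form an unramified covering of a
neighbourhood of $G_1$ in $E_0$. It defines a class $\eta$ in
$H^1(\,\cdot\,,\Z/m)$. On a loop which avoids $G_1$, the value of $\eta$
is the winding number of $\zeta\circ p$.

Write $A=A'+A''$, where $A'$ consists of the components mapping onto $C$.
Then $G=|A'|\cap\pi^{-1}(x_0)$ is a compact curve, and $G_1$ is a union of
some of its components. Since $G_1$ meets the remaining ones in a finite
set, $\eta|_{G_1}$ extends to $G$. It then extends to a class $\tilde\eta$
on a neighbourhood $N$ of $G$ in $Y_0$, which agrees with $\eta$ near $G_1$
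in $E_0$. Fix a smaller neighbourhood $N'\Subset N$ of $G$. There is
$\delta>0$ such that $\tilde\eta$ vanishes on all loops in $N'$ of length
less than $\delta$.

Choose a holomorphic function $\tau$ near $x_0$ which vanishes at $x_0$ and
on $\pi(|A''|)$, such that $\tau\circ f$ has finite order $\nu$ at $0$.
Near $\pi^{-1}(x_0)$ we have
$|\tau\circ\pi|^K\le \mathrm{const}\cdot\|\xi_{A''}\|$ for some $K$, where
$\xi_{A''}$ is the canonical section. Take a good circle $\partial D_\rho$
so small that $|A'|\cap\pi^{-1}(f(\bar D_\rho))\subset N'$ and that
$\tau\circ f$ vanishes in $\bar D_\rho$ only at $0$. If $\rho$ is small and
$n$ is large, then $g_n(\partial D_\rho)$ is close to a loop in $E_0$ near
$G_1$ on which $\zeta\circ p$ has winding number $e$. Hence
\[
\tilde\eta(g_n(\partial D_\rho))=e\ne0\quad\text{in }\Z/m .
\]

On $\partial D_\rho$ we have $u_n\ge c_j\lambda_n/2$ for large $n$. By
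\eqref{PL} and the minimum principle, $u_n\ge c_j\lambda_n/2-O(1)$ on all
of $\bar D_\rho$. Put $\tau_n=\tau\circ f_n$, fix $0<\eps<c_j/(4K)$, and let
\[
\Omega_n=\{z\in\bar D_\rho:|\tau_n(z)|\ge\exp(-\eps\lambda_n)\}.
\]
On $\Omega_n$ we get
\[
\|\xi_{A'}\circ g_n\|\le \mathrm{const}\cdot
\exp\bigl((K\eps-c_j/4)\lambda_n\bigr)\longrightarrow0 .
\]
Thus $g_n(\Omega_n)\subset N'$ for large $n$.

For large $n$, the function $\tau_n$ has $\nu$ zeroes in $D_\rho$, and
$|\tau_n|>b$ on $\partial D_\rho$ for a fixed $b>0$. For almost all $t$
between $\exp(-\eps\lambda_n)$ and $b$, the level set
$\gamma_t=\{|\tau_n|=t\}$ is a smooth cycle homologous to $\partial D_\rho$
in $\Omega_n$. So $\tilde\eta$ does not vanish on $g_n(\gamma_t)$, and
$g_n(\gamma_t)$ has length at least $\delta$. Use
$\log\tau_n=\log t+i\vartheta$ as a coordinate. The total variation of
$\vartheta$ on $\gamma_t$ is $2\pi\nu$. By the Cauchy--Schwarz inequality
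\[
\delta^2\le2\pi\nu\int_{\gamma_t}\|g_n'\|^2\,d\vartheta .
\]
Integrating with respect to $\log t$, we find that $g_n|_{D_\rho}$ has area
at least $\delta^2(\eps\lambda_n+\log b)/(2\pi\nu)$. This contradicts
\eqref{area}.

\smallskip
\emph{Step 5. Fibres of genus at least two.}
Let $z_0\notin T$ and $x_0=f(z_0)$. The fibre $G_1$ of $S_1$ over $z_0$ is a
smooth component of the connected curve $G=\pi^{-1}(x_0)$. We first
contract the other components, by an argument going back to Zariski.

Take $y\in G_1$ on no other component of $G$, and a germ $H$ of a smooth
hypersurface through $y$ transversal to $G_1$. Over a small neighbourhood
of $x_0$, $H$ is a closed divisor on which $\pi$ is finite. Hence the maps
\[
R^1\pi_*\O((l-1)H)_{x_0}\longrightarrow R^1\pi_*\O(lH)_{x_0}
\]
are surjective. These modules are noetherian, so the maps are bijective
for large $l$. Then every section of $\O(lH)|_H$ near $y$ extends to a
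neighbourhood of $G$. We obtain a holomorphic map $\psi_l$ from such a
neighbourhood to $\P_1$ with polar divisor $lH$.

Put $\Psi=(\psi_l,\psi_{l+1})$. It is constant on each component of $G$
other than $G_1$. On $G_1$ it is birational, since $l$ and $l+1$ are
coprime. Therefore $\Psi(G)=\Psi(G_1)$ contains no non-constant entire
curve. By Brody's lemma, the discs in a small neighbourhood of $\Psi(G)$
form a normal family. So on a small disc $U$ around $z_0$ a subsequence of
$\Psi\circ g_n$ converges to a holomorphic map $\psi$. We choose $U$ so
small that $\Psi$ is non-constant on all fibres of $S_1$ over $U$.

Now $g_n$ follows $\{(z,y)\in S_1|_U:\Psi(y)=\psi(z)\}$. This analytic set
is finite over $U$, and is a covering outside a discrete subset of $U$. By
$(*)$ and Riemann's extension theorem, a subsequence follows a holomorphic
section over $U$. Cover $\C\setminus T$ by countably many such discs and
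take a diagonal subsequence. The local sections agree on good lines, so
they define a section of $S_1$ over $\C\setminus T$.

It remains to extend this section over a point of $T$. After a finite base
change, $S_1$ coincides over the punctured disc with a family of stable
curves over the disc (\cite{BHPV}, III.10). The part over a smaller
punctured disc is hyperbolically imbedded in this family (compare
\cite{N}). Indeed, a non-constant Brody limit would lie in a fibre. It
would avoid the nodes, by Hurwitz' theorem applied to the coordinates $x,y$
of a local model $xy=\zeta^l$. But a stable curve minus its nodes is
hyperbolic. A map from a punctured disc to a relatively compact,
hyperbolically imbedded subspace extends over the puncture (Kwack's
theorem, \cite{Kob}, \S6.3). So our section of $S_1$ is meromorphic, and
hence holomorphic, at the puncture.
\end{proof}

\begin{theorem}\label{three}
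For a compact orbifold $(X/\Delta)$ with $\dim X\le3$ the following are
equivalent:
\begin{enumerate}
\item $(X/\Delta)$ is hyperbolic.
\item Every movable entire curve is constant.
\item Every orbifold morphism $\C\to(X/\Delta)$ is constant, and so is every
stratified entire curve which lifts to a desingularization of $X$.
\end{enumerate}
The same holds for the classical notions, with a desingularization of $W$
in {\rm(3)}.
\end{theorem}

\begin{proof}
In any dimension (1) implies (2) by prop.~\ref{subst} and
lemma~\ref{decrease}, and (2) implies (3) by prop.~\ref{liftmove}. Assume
that (1) fails, and take $f_n\to f$ as in prop.~\ref{brody}. We may assume
$f(\C)\subset|\Delta|$, and have to lift $f$.

In the non-classical case put $M=X$. In the classical case let $M$ be the
quotient of $W$ by the free action of $\Z^k$ generated by the maps
$(\ell_i,w_i)\mapsto(2^{-m_i}\ell_i,2w_i)$. It is compact. The $f_n$ have
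convergent lifts to $W$, after decreasing the $r_n$. To see this, extend
trivializing sections $\ell_i$ of the $f^*L_i$ to a Stein neighbourhood of
the graph of $f$ (\cite{S}), and restrict them to the graphs of the $f_n$.
The corresponding roots $w_i$ are locally bounded, so a subsequence
converges.

If the limit curve in $M$ is not contained in $\Sing M$, it lifts by
lemma~\ref{lift}(2). Otherwise $f(\C)\subset\Sigma$, so that $\dim X=3$.
Suppose that infinitely many of the approximating discs lie in $\Sing M$.
Then infinitely many $f_n$ map into one irreducible curve
$C\subset\Sigma$, and $C\not\subset|\Delta|$. So $f$ maps into the finite
set $C\cap|\Delta|$, which is absurd. Hence prop.~\ref{limitlifts} applies.
Since $W\to M$ is a covering, in the classical case the lift passes to a
desingularization of $W$.
\end{proof}

\section{Examples}

We construct classical examples, and derive non-classical ones from them as
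follows. Let $X$ be projective with $\Sing X\subset|\Delta|$. Suppose that
$k\ge2$, that $\bigcap Z_i\ne\emptyset$, and that each $\O(Z_i)$ is an
$m_i$-th power. Extracting the roots of the $\sigma_i$ gives a Galois cover
$\kappa:X'\to X$, with $X'$ normal and connected. By Bertini's theorem
there is a prime Cartier divisor $Z'$ containing $\Sing X'$ and
$\kappa^{-1}(\bigcap Z_i)$. Put $\Delta'=\frac12Z'$.

\begin{lemma}\label{transfer}
A stratified map $f':D_R\to X'$ is movable for $(X'/\Delta')$ iff
$\kappa\circ f'$ is classically movable for $(X/\Delta)$.
\end{lemma}

\begin{proof}
A map from a bidisc to $X$ with image not in $|\Delta|$ lifts to $X'$ iff it
satisfies the divisibility conditions. The lifts of $\kappa\circ f'$ are
permuted transitively by the Galois group. So the two properties say that
each $f'|_{D_r}$ extends to $D_r\times D$ with image not in $Z'$,
resp.~not in $\kappa^{-1}(|\Delta|)$. Both sets contain $\Sing X'$. By
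lemma~\ref{lift}, both properties mean that each $f'|_{D_r}$ lifts to a
desingularization.
\end{proof}

Let $\Gamma$ be a curve of genus two and $B=\Gamma^2$. We write $\iota$ for
the hyperelliptic involution, acting diagonally on powers of $\Gamma$.

\subsection{Log canonical singularities}

\begin{proposition}\label{ex-lc}
In thm.~\ref{main} one cannot replace ``klt'' by ``log canonical'', neither
in {\rm(b)} nor in {\rm(b$^*$)}. There are counterexamples of dimension
three.
\end{proposition}

\begin{proof}
Let $X=\Gamma^3/\iota$. Let $P_1,P_2$ be general sections, vanishing at all
nodes of $B/\iota$, of the square of a sufficiently ample line bundle on
$B/\iota$. They define prime Cartier divisors $Z_1,Z_2$ on $X$. Put
$\Delta=\frac12(Z_1+Z_2)$.

Take coordinates $(x,y)$ at a fixed point of $B$ in which $\iota=-1$. The
leading terms of $P_1$ and $P_2$ are quadratic forms whose product has four
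distinct linear factors. Elsewhere $P_1P_2=0$ has normal crossings. Since
$\Gamma^3\to X$ is unramified in codimension one, the pair $(X,\Delta)$ is
log canonical, and so is $X'$ (\cite{KM}, Prop.~5.20). The fibre of
$X\to B/\iota$ over a node is $\Gamma/\iota\simeq\P_1$. It lies in
$Z_1\cap Z_2$. This gives non-constant (classically) stratified entire
curves in $X$ and in $X'$.

We claim that every classical orbifold morphism $h:D_r\to(X/\Delta)$ lifts
to $\Gamma^3$. It suffices to check this near a point $t_0$ with
$h(t_0)\in\Sing X$. If there is no local lift, then $h(t_0+\zeta^2)$ lifts
to a triple $(x,y,z)$ of odd functions of $\zeta$. The smaller of the orders
of $x$ and $y$ is an odd number $l$. The two quadratic forms have no common
non-trivial zero, so some $P_i(x,y)$ has order exactly $2l$. Then
$\mult_{t_0}h^*Z_i=l$ is odd, a contradiction.

Since $\Gamma^3$ is hyperbolic, prop.~\ref{brody} shows that $(X/\Delta)$ is
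classically hyperbolic. By lemma~\ref{transfer} and thm.~\ref{three},
$(X'/\Delta')$ is hyperbolic.
\end{proof}

\subsection{Movability is not a local property}

In the next two examples $x,y$ are general sections of a very ample line
bundle on $B$ which is a twelfth power. We fix a common zero $b_0$, near
which $(x,y)$ serve as coordinates.

\begin{proposition}\label{ex-local}
There is a classically hyperbolic orbifold with $X$ a smooth projective
threefold and all $Z_i$ smooth, and a non-constant entire curve in $X$
which is classically movable near each point of $\C$.
\end{proposition}

\begin{proof}
Let $C$ be an elliptic curve and $X=B\times C$. Let $\alpha,\beta$ be
general sections of a line bundle of degree four on $C$. No member of their
pencil has a fourfold zero. Let $Z_1,\dots,Z_4$ be the divisors of
\[
x,\qquad y,\qquad x+y,\qquad\alpha x+\beta y,
\]
all with $m_i=4$. They are smooth and irreducible, and contain
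$\{b_0\}\times C$. Let $c:\C\to C$ be the universal covering. Near a given
$t_0$, the map $F(t,s)=(b_0+s^4v,c(t))$ with $v$ small and generic satisfies
$F^*Z_i=4\{s=0\}$. So $(b_0,c)$ is classically movable near $t_0$.

Suppose that the orbifold is not classically hyperbolic, and take
$(b_n,c_n)\to(b,c_\infty)$ as in prop.~\ref{brody}. Then $b$ is constant and
$c_\infty$ is not. Write $x\circ b_n=\varphi_nx_n$ and
$y\circ b_n=\varphi_ny_n$, where $x_n,y_n$ have no common zero. The divisor
of $\varphi_n$ is divisible by $4$. Hence so are those of $x_n$, $y_n$,
$x_n+y_n$ and $(\alpha\circ c_n)x_n+(\beta\circ c_n)y_n$.

Thus $(x_n:y_n)$ is an orbifold morphism from $D_{r_n}$ to the hyperbolic
orbifold curve of type $(4,4,4)$. By prop.~\ref{brody} a subsequence
converges to a constant $(x_0:y_0)$. By Hurwitz' theorem the divisor of
$(x_0\alpha+y_0\beta)\circ c_\infty$ is divisible by $4$. Let $p$ be a zero
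of $x_0\alpha+y_0\beta$. Its order is less than four, so $c_\infty$ is an
orbifold morphism to $(C/\frac12[p])$. This orbifold is hyperbolic, a
contradiction.
\end{proof}

So the coprimality assumption in (c$^*$) cannot be dropped. By
lemma~\ref{transfer} and thm.~\ref{three}, $(X'/\Delta')$ is a hyperbolic
threefold with a non-constant, locally movable entire curve.

\subsection{Dimension four}

\begin{proposition}\label{ex-four}
Thm.~\ref{three} is false in dimension four, both in the classical and in
the non-classical version. In the classical counterexample $X$ is smooth
and projective.
\end{proposition}

\begin{proof}
Let $S$ be the blow-up of $B$ at a point, $C\simeq\P_1$ the exceptional
curve, and $p_1,\dots,p_4\in C$ distinct points. Choose sections
$\sigma,\tau$ of the cube of a sufficiently ample line bundle on $S$ with
only finitely many common zeroes, such that $\sigma|_C$ resp.~$\tau|_C$
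vanishes to order exactly $1$ resp.~$2$ at each $p_j$. On $X=B\times S$ let
$Z_1,Z_2,Z_3$ be the prime divisors of $x$, $y$ and $\sigma x+\tau y$, all
with $m_i=3$.

\emph{All classically movable entire curves are constant.} A non-constant
one has the form $(b,c)$ with $b$ constant and $c:\C\to C$. Let $F$ be an
extension as in the definition. The pull-backs of $x$, $y$ and
$\sigma x+\tau y$ by $F$ are cubes $w_1^3,w_2^3,w_3^3$. Divide the $w_i$ by
their greatest common power of $s$, and put $s=0$. This gives a non-trivial
solution on $D_r$ of
\begin{equation}\label{cubic}
(\sigma\circ c)\,w_1^3+(\tau\circ c)\,w_2^3=w_3^3 .
\end{equation}
Suppose that $c$ takes the value $p_j$ with multiplicity $e$ at some point.
There the terms of \eqref{cubic} which do not vanish identically have orders
congruent to $e$, $2e$, $0$ modulo $3$ respectively. Two of these orders
must be equal, so $3$ divides $e$. Hence $c$ is an orbifold morphism to the
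hyperbolic orbifold curve of type $(3,3,3,3)$, a contradiction.

\emph{The orbifold is not classically hyperbolic.} As in Green's example
(\cite{G}), we move the curve off the bad points. Take coordinates $(t,v)$
on $S$ along $C$ minus a point, with $C=\{v=0\}$. Arrange that $p_1$ lies
in this chart and that $(0,0)$, $(1,0)$ are not common zeroes of $\sigma$
and $\tau$. Fix a large $r$. For small $\eps\ne0$ the disc
\[
c(t)=(t,\eps\,t(t-1)),\qquad t\in D_r,
\]
avoids all common zeroes of $\sigma$ and $\tau$. For this $c$,
equation~\eqref{cubic} defines a family of plane cubics over $D_r$ which has
local sections everywhere. For instance $(1:0:(\sigma\circ c)^{1/3})$ is
one wherever $\sigma\circ c\ne0$. By \cite{BL}, Lemma~3.8, there is a global
holomorphic solution $(w_1,w_2,w_3)\ne0$.

Near $p_1$ the function $\sigma\circ c$ has exactly one zero and
$\tau\circ c$ has exactly two, counted with multiplicity, and these zeroes
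are not common. So none of $\sigma\circ c$, $\tau\circ c$ and their quotient
is a cube, and no $w_i$ vanishes identically. The map
\[
F(t,s)=\bigl((s^3w_1(t)^3,s^3w_2(t)^3),\,c(t)\bigr),
\]
defined over any smaller disc for small $s$, shows that $(b_0,c)$ is
classically movable. By prop.~\ref{subst} and lemma~\ref{decrease}, the
classical pseudodistance between $(b_0,(0,0))$ and $(b_0,(1,0))$ is at most
$d_{D_r}(0,1)$. Since $r$ is arbitrary, it is zero.

The discs $(b_0,c)$ lie in $\bigcap Z_i$, over which $\kappa$ is bijective.
Their lifts lie in $Z'$ and are therefore stratified. By
lemma~\ref{transfer}, $(X'/\Delta')$ is not hyperbolic either, although all
its movable entire curves are constant.
\end{proof}

\begin{remark}
For a compact orbifold of any dimension, the absence of non-constant
stratified entire curves implies hyperbolicity, which in turn implies the
absence of non-constant movable entire curves. The examples show that
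neither implication can be reversed in general.

We have no exact criterion for arbitrary singularities in dimension at
least four. By prop.~\ref{ex-four}, such a criterion has to include entire
curves which are limits of movable discs without being movable. Which
curves are these?
\end{remark}

\begin{thebibliography}{BHPV}
\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem[B]{B} R.~Brody, Compact manifolds and hyperbolicity,
\emph{Trans. AMS} 235 (1978), 213--219.
\bibitem[BL]{BL} G.~Buzzard, S.~Lu, Algebraic surfaces holomorphically
dominable by $\C^2$, \emph{Invent. Math.} 139 (2000), 617--659.
\bibitem[Ca]{Ca} C.~Cadman, Using stacks to impose tangency conditions on
curves, \emph{Amer. J. Math.} 129 (2007), 405--427.
\bibitem[C]{C} F.~Campana, Orbifolds, special varieties and classification
theory, \emph{Ann. Inst. Fourier} 54 (2004), 499--630.
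\bibitem[CW]{CW} F.~Campana, J.~Winkelmann, A Brody theorem for orbifolds,
arXiv:math/0604571.
\bibitem[DR]{DR} L.~Darondeau, E.~Rousseau, Quasi-positive orbifold
cotangent bundles: pushing further an example by Junjiro Noguchi,
arXiv:2006.13515.
\bibitem[DLS]{DLS} J.-P.~Demailly, L.~Lempert, B.~Shiffman, Algebraic
approximations of holomorphic maps from Stein domains to projective
manifolds, \emph{Duke Math. J.} 76 (1994), 333--363.
\bibitem[G]{G} M.~Green, The hyperbolicity of the complement of $2n+1$
hyperplanes in general position in $\P_n$, and related results,
\emph{Proc. AMS} 66 (1977), 109--113.
\bibitem[HM]{HM} C.~Hacon, J.~McKernan, On Shokurov's rational
connectedness conjecture, \emph{Duke Math. J.} 138 (2007), 119--136;
arXiv:math/0504330.
\bibitem[KL]{KL} L.~Kamenova, C.~Lehn, Non-hyperbolicity of holomorphic
symplectic varieties, arXiv:2212.11411.
\bibitem[Kob]{Kob} S.~Kobayashi, \emph{Hyperbolic complex spaces},
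Springer, 1998.
\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Lectures on resolution of
singularities}, Princeton Univ. Press, 2007.
\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[N]{N} J.~Noguchi, Hyperbolic fibre spaces and Mordell's conjecture
over function fields, \emph{Publ. RIMS} 21 (1985), 27--46.
\bibitem[R]{R} E.~Rousseau, Hyperbolicity of geometric orbifolds,
arXiv:0809.1356.
\bibitem[Roy]{Roy} H.~L.~Royden, The extension of regular holomorphic maps,
\emph{Proc. AMS} 43 (1974), 306--310.
\bibitem[S]{S} Y.-T.~Siu, Every Stein subvariety admits a Stein
neighborhood, \emph{Invent. Math.} 38 (1976), 89--100.
\bibitem[Z]{Z} M.~Zaidenberg, On hyperbolic embedding of complements of
divisors and the limiting behavior of the Kobayashi--Royden metric,
\emph{Math. USSR Sb.} 55 (1986), 55--70.
\end{thebibliography}
\end{document}
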